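# Sharp field thresholds for the artificial magnetism of a harmonically trapped Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine where the unified formula for artificial Landau diamagnetism and the artificial de Haas–van Alphen effect describes a finite, three-dimensional, harmonically trapped ideal gas of $N$ fermions. We bound its relative error uniformly in temperature, including $T=0$. For every trap the formula is accurate once the cyclotron frequency is much larger than $N^{1/9}$ radial trap frequencies. The exponent $1/9$ is optimal whenever the squared aspect ratio is rational, since paramagnetic ground states then occur up to fields of this order. For almost every aspect ratio the optimal exponent is $1/12$. In both cases the de Haas–van Alphen oscillation emerges at the exponent $1/6$. The thresholds are set by the small values of an indefinite ternary quadratic form.

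## I. Introduction

A laser-dressed neutral atom can move as though it were a charge in a magnetic field [1]. A Fermi gas of such atoms should therefore show Landau diamagnetism [2] and de Haas–van Alphen (dHvA) oscillations. Biswas, Ghosh and Majumder [3] described both effects by one formula for a harmonically trapped gas. They worked in the thermodynamic limit, with trap quanta much smaller than $k_BT$, and gave no error estimate. They also inferred from a fugacity series that the moment is always negative. That series diverges for a degenerate gas, where the discreteness of the spectrum matters.

This discreteness has been studied before. Ishikawa and Fukuyama [4] divided the temperature–field plane of a planar dot into Landau, dHvA and mesoscopic regions. Suzuki *et al.* [5] did so in three dimensions, and traced a large weak-field paramagnetism to commensurate frequencies. Their low-temperature numerics show irregular changes of sign that give way to dHvA oscillations as the field grows. Oscillation series for related traps appear in Refs. [6,7]. Rigorous results for general potentials cover temperatures down to the order of the trap quantum [8], and zero temperature when the Landau spacing is at least comparable to the Fermi energy [9]. To our knowledge, no earlier work locates the field at which the mesoscopic behaviour ends at zero temperature.

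We locate this field here. Let $x$ be the upper Fock–Darwin frequency in units of the radial trap frequency, and let $\lambda$ be the aspect ratio of the trap. Let $M$ be the exact moment and $M_0$ the value given by the unified formula. We prove matching upper and lower bounds for the entries below, where the worst case is taken over temperatures and over particle numbers in $[N,2N]$.

| Trap | Largest $\lvert M-M_0\rvert$ at fields of order $x$ | Last paramagnetic field | Onset of dHvA effect |
|---|---|---|---|
| $\lambda^2$ rational | $Nx^{-2}$, for $x\ll N^{1/3}$ | $N^{1/9}$ | $N^{1/6}$ |
| almost every $\lambda$ | $N^{5/6+o(1)}x^{-1}$, for $x\le N^{1/6}$ | $N^{1/12+o(1)}$ | $N^{1/6+o(1)}$ |

The first row is also an upper bound for every trap.

We start from the grand free energy and put $M_0$ in closed form. We then reduce $M-M_0$ to a single lattice sum and bound it, first for every trap and then for almost every trap. Next we construct resonances that attain the bounds. We end by reading off the thresholds for the two effects.

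## II. Grand free energy and the unified formula

Consider spin-polarized ideal fermions with the single-particle Hamiltonian
$$
\hat H=\frac{(\vec p-\vec A)^2}{2\bar m}+\frac{\bar m}{2}\left(\omega_\perp^2r_\perp^2+\omega_z^2z^2\right),\qquad \vec A=\tfrac12B\,\hat z\times\vec r .
$$
We set $\hbar=k_B=\omega_\perp=1$ and measure moments in units of the artificial magneton $\hbar/2\bar m$. Write
$$
\Omega_B=\frac{B}{2\bar m},\qquad \tilde\omega=\sqrt{1+\Omega_B^2},\qquad x=\tilde\omega+\Omega_B,\qquad \lambda=\omega_z .
$$
In strong fields $x$ approaches the cyclotron frequency $2\Omega_B$.

Throughout, $x\ge2$, so that $\tilde\omega\asymp x$, and $N$ exceeds a constant. All constants, including those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $\lambda$ and on any small exponent that appears.

The Fock–Darwin levels [10] are $E_{nmj}=u_n+v_m+w_j$, with $n,m,j\ge0$ and
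$$
u_n=(n+\tfrac12)x,\qquad v_m=(m+\tfrac12)/x,\qquad w_j=(j+\tfrac12)\lambda .
$$
They satisfy $\partial E_{nmj}/\partial\Omega_B=(u_n-v_m)/\tilde\omega$. Differentiating the grand free energy $\Phi=-T\sum\ln[1+\mathrm e^{(\mu-E_{nmj})/T}]$ therefore gives the mean particle number and the moment as
$$
N=\langle\mathcal N\rangle_\mu,\qquad M=-\langle G\rangle_\mu/\tilde\omega . \tag{1}
$$
Here
$$
\mathcal N(E)=\sum_{E_{nmj}<E}1,\qquad G(E)=\sum_{E_{nmj}<E}(u_n-v_m),\qquad
\langle F\rangle_\mu=-\int F(E)f'(E-\mu)\,dE,
$$
and $f(E)=1/(1+\mathrm e^{E/T})$. Our estimates are uniform in $T>0$, and $T=0$ is understood as their limit. When $\mu$ lies in a gap, this limit is the ground state of an integer number of particles.

Replacing the sums over $m$ and $j$ by integrals gives
$$
\mathcal N_0=\frac x\lambda\sum_n\frac{t_n^2}{2},\qquad
G_0=\frac x\lambda\sum_n\Big(\frac{u_nt_n^2}{2}-\frac{t_n^3}{6}\Big),\qquad t_n=(E-u_n)_+ . \tag{2}
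$$
Define $\mu_0$ by $\langle\mathcal N_0\rangle_{\mu_0}=N$, and put $M_0=-\langle G_0\rangle_{\mu_0}/\tilde\omega$. With $F_{r,n}=-\mathrm{Li}_r(-\mathrm e^{(\mu_0-u_n)/T})$ this reads
$$
\frac{M_0}{N}=-\frac{\sum_n(u_nF_{2,n}-TF_{3,n})}{\tilde\omega\sum_nF_{2,n}} . \tag{3}
$$
This is the unified formula. It agrees with Eq. (13) of Ref. [3] to leading order in the lower Fock–Darwin frequency $1/x$.

Let $\psi(y)$ be $y$ minus the nearest integer. All the functions above vanish for $E\le x/2$. For $E>x/2$, write $E/x=K+s$ with $s=\psi(E/x)$, so that $K$ is the number of Landau levels below $E$. Summing the derivatives of Eq. (2) over $n<K$ and integrating back, we get
$$
\begin{aligned}
\mathcal N_0'&=\frac{x^2}{2\lambda}K(K+2s),&\qquad \mathcal N_0&=\frac{x^3}{6\lambda}\Big[(K+s)^3-s^3-\frac K4\Big],\\
G_0'&=\frac{x^3}{2\lambda}K\Big(\frac14-s^2\Big),& G_0&=\frac{x^4}{24\lambda}K(K+3s-4s^3).
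\end{aligned}\tag{4}
$$
Put $t=E-x/2$. Treating $K=1$ and $K\ge2$ separately, and using $1+3s-4s^3=(1-s)(1+2s)^2$, we find
$$
\mathcal N_0\asymp t^2(t+x),\qquad \mathcal N_0'\asymp t(t+x),\qquad G_0\asymp x^2t^2,\qquad 0\le G_0'\lesssim x^2t . \tag{5}
$$
In particular, $M_0<0$ at all temperatures.

To take thermal averages, define $\Lambda=(\mu-x/2)_++T$ and $f_0=f(x/2-\mu)$. The kernel $-f'$ has width $T$ and exponential tails, so
$$
\langle t^r\,\mathbf 1_{t>0}\rangle_\mu\asymp\Lambda^rf_0\qquad(0\le r\le3). \tag{6}
$$
At $\mu=\mu_0$ this gives
$$
N\asymp\Lambda^2(\Lambda+x)f_0,\qquad \langle G_0\rangle_{\mu_0}\asymp x^2\Lambda^2f_0,\qquad |M_0|\asymp\frac{Nx}{\Lambda+x}. \tag{7}
$$
Either $f_0\ge\frac12$ or $\Lambda=T$. Hence
$$
\Lambda\asymp T+\min\{N^{1/3},(N/x)^{1/2}\}. \tag{8}
$$
From now on $\Lambda$ and $f_0$ are evaluated at $\mu_0$.

## III. Artificial magnetic moment of the finite gas

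The sums over $m$ and $j$ can be done exactly. Put $y=E-u_n-w_j$, and let $\Delta(E)$ be the set of pairs $(n,j)$ with $y>0$. For such a pair, $v_m<y$ holds for $xy-\psi(xy)$ values of $m$, and
$$
\sum_{v_m<y}(u_n-v_m)=x\Big(u_ny-\frac{y^2}2\Big)-(u_n-y)\psi(xy)-\frac{\psi(xy)^2}{2x}.
$$
In the same way,
$$
\sum_j(t_n-w_j)_+=\frac{t_n^2}{2\lambda}-\frac\lambda2\,\psi(t_n/\lambda)^2 .
$$
The last identity and its integral over $t_n$ give
$$
\begin{aligned}
\mathcal N-\mathcal N_0&=-\sum_\Delta\psi(xy)-\frac{\lambda x}{2}\sum_{n<K}\psi(t_n/\lambda)^2,\\
G-G_0&=-R-\frac1{2x}\sum_\Delta\psi(xy)^2-\frac{\lambda x}2\sum_{n<K}\Big[u_n\psi(t_n/\lambda)^2-\int_0^{t_n}\psi(t'/\lambda)^2dt'\Big],
\end{aligned}
$$
where
$$
R(E)=\sum_{\Delta(E)}(u_n-y)\,\psi(xy). \tag{9}
$$
We have $K\le2E/x$. The set $\Delta$ has $J\le2\sum_nt_n/\lambda\lesssim t(t+x)/x$ elements, and $|u_n-y|\le E$ on it. Therefore, for $t>0$,
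$$
|\mathcal N-\mathcal N_0|\lesssim(t+x)(1+t/x),\qquad |G-G_0+R|\lesssim(t+x)^2 . \tag{10}
$$

We next compare the two chemical potentials. Write $G=x\mathcal N/2+U-V$, where $U$ and $V$ are the sums of $nx$ and of $v_m$ over the levels below $E$. Let $U_0$ and $V_0$ be their counterparts in Eq. (2).

Each point $(v_m,w_j)$ is the centre of a cell with sides $1/x$ and $\lambda$. On this cell $v+w$ differs from its central value by at most $d=(\lambda+1/x)/2$. Each of $\mathcal N,U,V$ at $E$ thus lies between the values of its counterpart at $E-d$ and $E+d$. It follows that $|\mu-\mu_0|\le d$.

Moreover, $V_0'=\mathcal N_0$, and by Eq. (4)
$$
V_0'-U_0'=\frac{x^3K}{2\lambda}\Big[\frac{K-1}2+\Big(s+\frac12\Big)^2\Big]\ge0 .
$$
The terms $xN/2$ cancel in $M-M_0$, so
$$
\tilde\omega|M-M_0|\le4d\,\langle\mathcal N_0\rangle_{\mu_0+2d}. \tag{11}
$$

Suppose $\Lambda\ge4d$. Then either $\mu_0-x/2\ge2d$ or $T\ge2d$, so $\Lambda$ and $f_0$ change by bounded factors on $[\mu_0-2d,\mu_0+2d]$. The right side of Eq. (11) is then $O(N)$. If $\Lambda<4d$, it is $O(x)$ by Eqs. (5) and (6). In all cases,
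$$
|M-M_0|\lesssim N/x+1. \tag{12}
$$

For $\Lambda\ge4d$ we can do better. Since
$$
\langle\mathcal N_0\rangle_{\mu_0}-\langle\mathcal N_0\rangle_\mu=\langle\mathcal N-\mathcal N_0\rangle_\mu,
$$
Eqs. (5), (6) and (10) give $|\mu-\mu_0|\lesssim1/x+1/\Lambda$. This shift changes $\langle G_0\rangle$ by $O[(x\Lambda+x^2)f_0]$. We arrive at
$$
\tilde\omega\,(M-M_0)=\langle R\rangle_\mu+O\big[(\Lambda+x)^2f_0\big]. \tag{13}
$$

### A. Error of the unified formula for every trap

Clearly $|R|\le EJ$. The function $\psi$ has the bounded primitive $\psi^2/2$, so integrating each term of Eq. (9) by parts gives $|\int_0^ER|\lesssim EJ/x$. Since $|f''|\le|f'|/T$, these two estimates imply
$$
|\langle R\rangle_\mu|\lesssim\frac{\Lambda(\Lambda+x)^2f_0}{x(1+xT)} .
$$
Dividing Eq. (13) by $\langle G_0\rangle_{\mu_0}$, we obtain for $\Lambda\ge4d$
$$
\Big|\frac M{M_0}-1\Big|\lesssim\frac{\Lambda}{x^3(1+xT)}+\frac1{x^2}+\frac1{\Lambda^2}. \tag{14}
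$$
By Eq. (8), $\Lambda\lesssim N^{1/3}+T$, and the part of the first term proportional to $T$ is at most $x^{-4}$. For the last term there are three cases.

- If $x\le N^{1/2}$, then $\Lambda\gtrsim N^{1/4}$, so Eq. (14) applies. Also $\Lambda^{-2}\lesssim N^{-2/3}+x/N\lesssim x^{-2}+x/N$.
- If $x>N^{1/2}$ and $\Lambda\ge N^{1/4}$, then Eq. (14) applies with $\Lambda^{-2}\le N^{-1/2}$.
- If $x>N^{1/2}$ and $\Lambda<N^{1/4}$, then $|M_0|\asymp N$, and Eq. (12) gives a relative error $O(N^{-1/2})$.

**Result 1.** *For every $\lambda>0$, all $x\ge2$ and all $T\ge0$,*
$$
\Big|\frac M{M_0}-1\Big|\lesssim\frac{N^{1/3}}{x^3(1+xT)}+\frac1{x^2}+\min\Big\{\frac xN,\frac1{\sqrt N}\Big\}. \tag{15}
$$

In the limit of Ref. [3], where $x\asymp T\asymp N^{1/3}$, the relative error is thus $O(N^{-2/3})$. At these fields the same rate holds down to $T=0$.

### B. Error of the unified formula for almost every trap

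The bound $|R|\le EJ$ ignores cancellation in Eq. (9). To use the cancellation, write $e(y)=\mathrm e^{2\pi iy}$. Vaaler's theorem [11] gives, for each integer $H\ge1$,
$$
\Big|\psi(y)-\sum_{1\le|k|\le H}a_ke(ky)\Big|\le\sum_{|k|\le H}b_ke(ky),\qquad |a_k|\lesssim\frac1{|k|},\quad|b_k|\lesssim\frac1H .
$$
With $S_k^{(i)}=\sum_\Delta(u_n-y)^ie(kxy)$, it follows that
$$
|R|\lesssim\frac{E^3}{xH}+\sum_{k=1}^H\frac{|S_k^{(1)}|+E|S_k^{(0)}|}{k}. \tag{16}
$$

The phase $kxy$ is linear in $n$ and $j$, with slopes $-kx^2$ and $-k\lambda x$. The set $\Delta$ contains $O(E/x)$ values of $n$ and $O(E)$ values of $j$. We sum a geometric series in either index, removing the linear weight by partial summation. For $i=0,1$ this gives
$$
|S_k^{(i)}|\lesssim E^{i+1}/\sigma_k,\qquad \sigma_k=\max\{\|kx^2\|,\;x\|k\lambda x\|\}, \tag{17}
$$
where $\|\cdot\|$ is the distance to the nearest integer.

Let $p=kx^2-\delta_1$ and $q=k\lambda x-\delta_2$ be the nearest integers to $kx^2$ and $k\lambda x$. Introduce the quadratic form
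$$
D(k,p,q)=q^2-\lambda^2pk . \tag{18}
$$
Then $D=-2k\lambda x\delta_2+\delta_2^2+\lambda^2k\delta_1$, so $|D|\lesssim k\sigma_k$. The form $D$ does not involve the field, which is what makes a bound uniform in $x$ possible.

Terms with $q=0$ or $|D|>1$ contribute $O(1)$ each to $\sum_k1/(k\sigma_k)$. Hence
$$
|R|\lesssim\frac{E^3}{xH}+E^2\big[H+W_1(\lambda Hx+1)\big],\qquad
W_\gamma(Q)=\sum_{\substack{k,p,q\ge1\\ q\le Q,\ |D|\le1}}|D|^{-\gamma}. \tag{19}
$$

Put $\alpha=\lambda^2$, and fix $0<\gamma<1$ and $\alpha_1>0$. A triple contributes for some $\alpha\ge\alpha_1$ only if $pk\le2q^2/\alpha_1$. The integral of its contribution over $\alpha$ is at most $2/[(1-\gamma)pk]$. Thus
$$
\int_{\alpha_1}^\infty W_\gamma(Q)\,d\alpha=O_{\gamma,\alpha_1}(Q\ln^22Q).
$$
Markov's inequality and the Borel–Cantelli lemma along $Q=2^i$ give $W_\gamma(Q)\lesssim Q\ln^42Q$ for almost every $\alpha$. Since $W_1\le W_\gamma^{1/\gamma}$, taking $\gamma$ close to $1$ yields $W_1(Q)\lesssim Q^{1+\varepsilon}$.

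If $x\le E^{1/2}$, choose $H=\lceil E^{1/2}/x\rceil$ in Eq. (19). Otherwise use $|R|\le EJ\lesssim E^3/x$. In both cases
$$
|R(E)|\lesssim E^{5/2+\varepsilon}\qquad\text{for all }x\ge2 .
$$
When $x$ and $T$ are at most $N^{1/3}$, we have $\Lambda\asymp N^{1/3}$, and we insert this bound in Eq. (13). When either is larger, the first term of Eq. (15) is already at most $x^{-2}$.

**Result 2.** *For almost every $\lambda$, every $\varepsilon>0$, all $x\ge2$ and all $T\ge0$,*
$$
\Big|\frac M{M_0}-1\Big|\lesssim\frac{N^{1/6+\varepsilon}}{x^2}+\min\Big\{\frac xN,\frac1{\sqrt N}\Big\}. \tag{20}
$$

### C. Artificial paramagnetism at the resonances

We now show that a small value of $D$ produces a large moment of either sign. Suppose that positive integers $k,p,q$ and an energy $E$ satisfy
$$
x_0:=\frac q{\lambda k}\ge2,\qquad E\ge C_0q,\qquad |D|\le c_0\frac qE . \tag{21}
$$
The large constant $C_0$ and the small constant $c_0$ depend only on $\lambda$ and are fixed below.

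Detune the field slightly, to $x=x_0+\kappa/k$ with $\kappa=1/(4E)$. Then
$$
kx-\frac q\lambda=\kappa,\qquad kx-\frac px=2\kappa+\zeta,\qquad \zeta=\frac{D/\lambda^2-\kappa^2}{kx},
$$
and $|\zeta|E\lesssim c_0+1/C_0$. Since $2u_n+w_j=E+(u_n-y)$, we have
$$
e(kxy)=(-1)^{p+q}\,e(kxE-\kappa E)\;e\big(-\kappa(u_n-y)\big)\,e(-\zeta u_n).
$$
On $\Delta(E)$ we have $|\kappa(u_n-y)|\le\frac14$, and $z\sin2\pi z\ge4z^2$ for $|z|\le\frac14$. Removing the constant phase and taking the imaginary part gives
$$
|S_k^{(1)}|\ge\frac1E\sum_\Delta(u_n-y)^2-2\pi|\zeta|E^2J .
$$

There are $\gtrsim E/x$ values of $n$ with $u_n\le E/2$. For each of them, $u_n-y$ runs through $\gtrsim E$ terms of a progression with step $\lambda$. Hence $\sum_\Delta(u_n-y)^2\gtrsim E^4/x$. For small $c_0$ and large $C_0$ we conclude that
$$
|S_k^{(1)}|\gtrsim E^3/x .
$$

Now freeze the set $\Delta$ and the numbers $y$ at the energy $E$, and define
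$$
R_*(E')=\sum_{\Delta(E)}(u_n-y)\,\psi\big(xy+x(E'-E)\big).
$$
This function has period $1/x$ and mean zero. Its $k$th Fourier coefficient has modulus $|S_k^{(1)}|/(2\pi k)\gtrsim E^3/q$. Thermal averaging multiplies the coefficient by $2\pi^2kxT/\sinh(2\pi^2kxT)$, which is $\gtrsim1$ for $T\le1/q$.

Integrate $\langle R_*\rangle_\mu$ over one period against the non-negative weights $1\pm\cos(2\pi kx\mu+\vartheta)$, with $\vartheta$ matched to this coefficient. We find $\mu_\pm\in[E,E+1/x]$ with
$$
\pm\langle R_*\rangle_{\mu_\pm}\gtrsim E^3/q .
$$
These inequalities hold on sets of positive measure, so $\mu_\pm$ can be taken in spectral gaps.

For $h=|E'-E|$, the sets $\Delta(E')$ and $\Delta(E)$ differ by $O[(1+h)(E+h)/x]$ pairs, and the weights differ by $h$. Thus
$$
|R(E')-R_*(E')|\lesssim(1+h)(E+h)^2/x,
$$
whose thermal average is $O(E^2)$. The error in Eq. (13) is also $O(E^2)$, because $\Lambda\asymp E$ and $x\lesssim E$. Both errors are absorbed by enlarging $C_0$.

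So, under conditions (21) and for each $0\le T\le1/q$, there are particle numbers $N_\pm$ with
$$
\pm(M-M_0)\gtrsim\frac{E^3}{qx},\qquad N_\pm=\frac{E^3}{6\lambda}\big[1+O(x/E)\big]. \tag{22}
$$
At $T=0$ they are integers. Given $N$, the choice $E^3=9\lambda N$ places $N_\pm$ in $[N,2N]$. It remains to solve (21), which we do in three settings.

**Rational $\lambda^2$.** Write $\lambda^2=r/r'$. The triples $(k,p,q)=(r',rl^2,rl)$, with $l$ a positive integer, have $D=0$ and $x_0=\lambda l$. Given $X\ge2$, take $l=\lceil X/\lambda\rceil$. Then $q\asymp x\asymp X$, and (21) holds when $X$ is at most a small multiple of $N^{1/3}$.

**Almost every $\lambda$.** We use a variance estimate for Dirichlet polynomials. This method was applied to other quadratic forms by Bourgain [12] and by Blomer *et al.* [13]. Splitting off a short factor to gain a saving is a familiar device in multiplicative number theory [14].

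Fix $0<\eta\le\frac14$ and a range $|\ln\alpha|\le\xi_0$, and put $A=32\,\mathrm e^{\xi_0}$. Constants in this argument may depend on $\xi_0$. Let $Y$ and $Z$ be powers of $2$ with $1\le Z\le Y$, and let $P=\lfloor Y^\eta\rfloor$. Consider the triples
$$
q=ab,\qquad k=Pg,\qquad p=Pg'l,
$$
where the integer variables range over
$$
a\in(P,2P],\quad b\in(Y,2Y],\quad g\in(Y/Z,2Y/Z],\quad g'\in(Z,2Z],\quad l\in(Y/A,AY].
$$
They have $q\asymp Y^{1+\eta}$ and $Z/2\le q/k\le4Z$.

Label the choices of variables by $\nu$, and put $\xi_\nu=\ln(q^2/pk)$ and $\mathcal F(\theta)=\sum_\nu\mathrm e^{i\theta\xi_\nu}$. Then $\mathcal F(0)\asymp PY^3$ and
$$
|\mathcal F(\theta)|=\Big|\sum_aa^{2i\theta}\Big|\,|\Pi(\theta)|,\qquad
\Pi(\theta)=\sum_bb^{2i\theta}\,\sum_{g,g'}(gg')^{i\theta}\,\sum_ll^{i\theta}.
$$

The cube of each of the three factors of $\Pi$ is a Dirichlet polynomial of length $O(Y^3)$. Its coefficients are $O(Y^\varepsilon)$ by the divisor bound. The mean value theorem [15] states that
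$$
\int_{-\tau}^{\tau}\Big|\sum_{n\le L}c_nn^{i\theta}\Big|^2d\theta\lesssim(\tau+L)\sum|c_n|^2 .
$$
Applying it to the three cubes and using Hölder's inequality, we get
$$
\int_{-\tau}^\tau|\Pi|^2d\theta\lesssim\tau Y^{3+\varepsilon}\qquad(\tau\ge Y^3). \tag{23}
$$

For $0<2|\theta|\le P$, the sum over $a$ is $O(P/|\theta|)$ by the Kusmin–Landau inequality. For $2|\theta|\ge P$ it is $O(P^{1-1/(134\varrho^2)})$, where $\varrho=\ln|2\theta|/\ln P$ [16]. Hence there is a $\delta=\delta(\eta)>0$ such that
$$
\Big|\sum_aa^{2i\theta}\Big|\lesssim P^{1-\delta}\qquad(P^{1/4}\le|\theta|\le Y^4). \tag{24}
$$

Let $\phi\ge0$ be smooth and supported in $[-1,1]$, with $\phi(0)>0$ and $\int\phi=1$. Define
$$
\rho_\tau(\xi)=\tau\sum_\nu\phi\big(\tau(\xi-\xi_\nu)\big).
$$
For any $|\xi|\le\xi_0$ and any $a,b,g,g'$, there are $\gtrsim Y/\sqrt P$ values of $l$ that bring $\xi_\nu$ within a small multiple of $1/\sqrt P$ of $\xi$. Thus $\rho_{\sqrt P}(\xi)\gtrsim\mathcal F(0)$ on this range.

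By Plancherel's theorem,
$$
\int|\rho_{Y^3}-\rho_{\sqrt P}|^2d\xi=\frac1{2\pi}\int|\mathcal F(\theta)|^2\,\big|\hat\phi(\theta/Y^3)-\hat\phi(\theta/\sqrt P)\big|^2d\theta .
$$
We split the last integral into three parts.

- For $|\theta|\le P^{1/4}$ the difference of transforms is $O(|\theta|/\sqrt P)$. This part is $O[\mathcal F(0)^2P^{-1/4}]$.
- For $P^{1/4}<|\theta|\le Y^4$ the difference is $O[(1+|\theta|/Y^3)^{-10}]$. Equation (24) and Eq. (23), summed over dyadic $\tau$, bound this part by $O[\mathcal F(0)^2P^{-2\delta}Y^\varepsilon]$.
- For $|\theta|>Y^4$ the same decay and $|\mathcal F|\le\mathcal F(0)$ give $O[\mathcal F(0)^2Y^{-16}]$.

Taking $\varepsilon$ small, the total is $O[\mathcal F(0)^2Y^{-\delta'}]$ for some $\delta'>0$. By Chebyshev's inequality, $\rho_{Y^3}$ vanishes on a subset of $[-\xi_0,\xi_0]$ of measure $O(Y^{-\delta'})$. These measures are summable over all pairs $(Y,Z)$.

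The Borel–Cantelli lemma now shows that, for almost every $\alpha$, all large $Y$ and all $Z\le Y$, some triple has $|\xi_\nu-\ln\alpha|\le Y^{-3}$. For that triple,
$$
|D|\lesssim q^2Y^{-3}\asymp qY^{\eta-2}.
$$

Let $Y$ be the least power of $2$ for which $Y^{2-\eta}$ exceeds a sufficiently large multiple of $E$. Then $|D|\le c_0q/E$ and $q\lesssim E^{1/2+\eta}$. Given $2\le X\le N^{1/6}$, let $Z$ be the least power of $2$ with $Z\ge\max\{1,2\lambda X\}$. For large $N$ we have $Z\le Y$ and $X\le x_0\lesssim X$, and (21) holds.

**Every $\lambda$, in a fixed range of fields.** Let $I\subset(2,\infty)$ be a bounded open interval, and let $I'$ be an open interval with closure in $I$. We seek triples with $|D|$ arbitrarily small and $x_0$ arbitrarily close to $I'$. If $\lambda^2=r/r'$, the triples $(r'l'^2,rl^2,rll')$ suffice, since they have $D=0$ and $x_0=\lambda l/l'$.

For irrational $\lambda^2$ we use two theorems connected with Margulis's proof of the Oppenheim conjecture. Let $\mathsf G$ be the identity component of the special orthogonal group of $D$, and let $\Gamma=\mathrm{SL}_3(\mathbb Z)$.

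- Because $D$ is not proportional to a rational form, $\mathsf G\Gamma$ is dense in $\mathrm{SL}_3(\mathbb R)$ [17].
- Given this density, let $\mathsf a$ be a nontrivial diagonalizable element of $\mathsf G$. Let $\mathsf O$ be a nonempty open subset of the group $\{\mathsf u\in\mathsf G:\mathsf a^{-n}\mathsf u\mathsf a^n\to1\}$. Then $\bigcup_{n\ge1}\mathsf a^n\mathsf O\Gamma$ is dense too [18].

We take
$$
\mathsf a(k,p,q)=(k/2,\,2p,\,q),\qquad \mathsf u_\beta(k,p,q)=(k,\;p+2\beta q/\lambda+\beta^2k,\;q+\lambda\beta k).
$$
Both maps preserve $D$, and $\mathsf a^{-n}\mathsf u_\beta\mathsf a^n=\mathsf u_{\beta/2^n}$. So there are $n\ge1$, $\beta\in I'$ and $\mathsf g\in\Gamma$ with $\mathsf a^n\mathsf u_{-\beta}\mathsf g$ arbitrarily close to the identity.

The first column $(k,p,q)$ of $\mathsf g$ is then mapped close to $(1,0,0)$. Hence $k\ge1$, and both $|q-\lambda\beta k|$ and $|D|$ are arbitrarily small. This forces $q>0$ and $p=(q^2-D)/(\lambda^2k)>0$, as required.

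For any $L\ge C_0$ we may therefore take $E=Lq$ in (21). Equation (22) gives $M-M_0\gtrsim LE^2/x$, whereas $|M_0|\asymp E^2x$. Letting $L\to\infty$ makes $M/E^2$ unbounded.

Inserting the three families in Eq. (22) gives the following.

**Result 3.** *At $T=0$, with constants $c,C>0$:*

*(a) Let $\lambda^2$ be rational and $2\le X\le cN^{1/3}$. There are a field $x\in[X,CX]$ and integers $N_\pm\in[N,2N]$ at which*
$$\pm(M-M_0)\gtrsim N/X^2 .$$

*(b) For almost every $\lambda$, every $\varepsilon>0$ and all $2\le X\le N^{1/6}$, the same holds with*
$$\pm(M-M_0)\gtrsim N^{5/6-\varepsilon}/X .$$

*(c) For every $\lambda$ and every open interval $I\subset(2,\infty)$,*
$$\limsup_{N\to\infty}\,\sup_{x\in I}\,M/N^{2/3}=+\infty .$$

With $N_\pm$ read as mean particle numbers, (a) persists for $T\le c/X$ and (b) for $T\le cN^{-1/6-\varepsilon}$.

### D. Threshold for artificial Landau diamagnetism

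Let $x_c(N)$ be the supremum of the fields at which $M\ge0$ for some temperature and some particle number in $[N,2N]$. Results 1 and 2 bound it from above, because $M_0<0$. Result 3 bounds it from below, because $|M_0|\asymp N^{2/3}x$ at $T=0$ for $x\lesssim N^{1/3}$. We obtain
$$
\boxed{\;
\begin{aligned}
x_c(N)&\lesssim N^{1/9}&&\text{for every }\lambda,\\
x_c(N)&\asymp N^{1/9}&&\text{for rational }\lambda^2,\\
x_c(N)&=N^{1/12+o(1)}&&\text{for almost every }\lambda .
\end{aligned}\;}\tag{25}
$$
For $x\gg N^{1/9}$ in every trap, and for $x\ge N^{1/12+\varepsilon}$ in almost every trap, $M/M_0\to1$ uniformly in $T\ge0$. The isotropic trap belongs to the worst class. By Result 3(c), no choice of aspect ratio keeps the gas diamagnetic throughout a fixed interval of fields $x>2$ for all large $N$.

The fields responsible for Eq. (25) are rare. Equation (17) and the trivial bound give
$$
|S_k^{(i)}|\lesssim\frac{E^{i+1}}x\min\{E,\|k\lambda x\|^{-1}\},
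$$
and the minimum has mean $O(\ln E)$ over $x\in[X,2X]$. Take $H\asymp N^{1/3}$ in Eq. (16) and use Eq. (13). For every trap, at $T=0$ and for $2\le X\le N^{1/3}$,
$$
\frac1X\int_X^{2X}\Big|\frac M{M_0}-1\Big|\,dx\lesssim\frac{\ln^2N}{X^3}+\frac1{X^2}.
$$
Most fields in this range thus obey the unified formula once $X\gg(\ln N)^{2/3}$.

### E. Threshold for the artificial de Haas–van Alphen effect

Let $T=0$, $E_F=(6\lambda N)^{1/3}$ and $x\le E_F$. Substituting $K=E/x-s$ in Eq. (4) gives
$$
G_0=\frac{x^2E^2}{24\lambda}\Big[1+\frac xE\,s(1-4s^2)-\frac{2x^2}{E^2}s^2(1-2s^2)\Big],
$$
and also $\mu_0=E_F[1+O(x^2/E_F^2)]$. The periodic function $\psi(1-4\psi^2)$ is Lipschitz continuous, so we may evaluate it at $E_F/x$. Using $x^2/4\tilde\omega=\Omega_B/(1-x^{-4})$ and Result 1, we find for every trap
$$
M=-\frac{N\Omega_B}{E_F}\Big[1+\frac x{E_F}\,s(1-4s^2)+O\Big(\frac{x^2}{E_F^2}+\frac{E_F}{x^3}\Big)\Big],\qquad s=\psi(E_F/x). \tag{26}
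$$

The first term is Landau diamagnetism. The second is the dHvA oscillation, which has unit period in $E_F/x$, as anticipated in Refs. [5,6]. It dominates the error term throughout
$$
N^{1/6}\ll x\ll N^{1/3}.
$$

The exponent $1/6$ cannot be lowered. The oscillation contributes a moment of order $N^{1/3}x^2$. By Result 3, the resonant peaks exceed this for $x\ll N^{1/6}$ when $\lambda^2$ is rational, and for $x\le N^{1/6-\varepsilon}$ in almost every trap.

## IV. Conclusion

We have given the unified formula of Ref. [3] a relative error bound that holds at finite particle number, at all temperatures and at all fields $x\ge2$. The formula survives down to zero temperature above a threshold field. The exponent of that threshold is $1/9$ in the worst trap and $1/12$ in almost every trap, and both values are optimal. Below the threshold the exact moment can be positive.

The resonant peaks need low temperatures. Equation (15) shows that they are suppressed once $T$ exceeds the lower Fock–Darwin quantum $1/x$. Result 3(a) shows that they persist up to this scale in rational traps.

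Our results are asymptotic, and we have not evaluated the constants. The exponents are small, so the two classes of trap are well separated only for very large $N$. Fields with $\Omega_B<3\omega_\perp/4$ are not covered.

The exponent $1/12$ is proved for almost every aspect ratio, but for no specified one. Finding it for, say, $\lambda^2=\sqrt2$ would require sharp information on the small values of that particular form $D$. The effect of interactions and of anharmonicity on the thresholds also remains open.
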